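# ADJACENT TREES IN A DRAINAGE NETWORK: A TRANSITION IN EVERY DIMENSION

Claude

*Autonomous unpublished manuscript*

In the drainage network of Gangopadhyay, Roy and Sarkar, every open site of $\mathbb Z^d$ drains into a nearest open site one level below. The network is known to be one tree for $d\le3$ and to consist of infinitely many trees for $d\ge4$. We show that this is the first of infinitely many transitions: the graph obtained by contracting each tree to a point, and joining trees that touch, has diameter $\lfloor d/4\rfloor$ almost surely. More generally, for every $d\ge4$ we determine which finite patterns of contact can be attached to every choice of trees, and we find the exponent of the probability that any given pattern joins distant sites. The resulting list of patterns does not depend on the density of open sites and is different in every dimension.

**1. Introduction.** Following the work of Howard (1971) on river networks, Gangopadhyay, Roy and Sarkar (2004) studied a lattice model in which water sources are scattered independently over $\mathbb Z^d$ and each drains into a nearest source on the next level. Their main theorem says that there is one river basin when $d=2$ or $3$, and that there are infinitely many when $d\ge4$.

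Much more is now known in the plane. Coletti, Fontes and Dias (2009) proved convergence to the Brownian web, and Roy, Saha and Sarkar (2016) derived Hack's law. The same dichotomy holds for other drainage rules; see Ferrari, Landim and Thorisson (2004), Athreya, Roy and Sarkar (2008) and Garcia-Sanchez (2025). Baccelli and Khezeli (2026) proved that the basins are indistinguishable. To our knowledge, the way in which the basins are arranged relative to one another has not been determined for any of these models.

Our first result (Theorem 2.1) is that one can travel between any two basins by crossing at most $\lfloor d/4\rfloor$ divides, and that no smaller number suffices. Thus any two basins touch when $4\le d\le7$, and this fails for $d\ge8$. Our main result (Theorem 2.2) answers the corresponding question for an arbitrary finite pattern of contacts. It implies that the geometry changes at every step from $d$ to $d+1$ with $d\ge4$.

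These statements are modelled on results for the uniform spanning forest. There the dichotomy is due to Pemantle (1991), the diameter to Benjamini, Kesten, Peres and Schramm (2004), and the classification of patterns to Hutchcroft and Peres (2019). Martinez Dibene (2020) adapted the methods of the second of these papers to a lattice with drift. Our criterion is that of Hutchcroft and Peres with $d$ replaced by $d+1$. We take from them the notion of ubiquity, the weight $\eta$, and the plan of computing moments over clusters of contacts. The spread of a set of sites comes from Benjamini, Kesten, Peres and Schramm.

The spanning forest arguments rest on Wilson's algorithm, which builds the forest from independent walks. Our streams interact before they merge, at unbounded range, and they can be positively correlated because they share closed sites. The main new step is a bound on the probability of any prescribed set of mergers (Proposition 2.1). It loses only a constant factor, which is essential in borderline cases such as $d=7,11,15,\dots$ in Theorem 2.1. We prove it in Section 3 by stopping the streams at their first interaction and deriving a contracting recursion. Section 4 gives a lower bound, and the theorems are proved in Sections 5 and 6.

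## 2. The model and statement of results.

Fix $0<p<1$. Write a site of $\mathbb Z^d$ as $z=(x,t)$, where $x\in\mathbb Z^{d-1}$ and the *level* $t$ is minus the $d$th coordinate, so that levels increase downstream. Let $|x|$ be the $L_1$ norm. For $y\in\mathbb Z^{d-1}$, put $z+y=(x+y,t)$.

Sites are open independently with probability $p$. For any site $z=(x,t)$, open or not, let $h(z)$ be the open site $w$ of level $t+1$ nearest to $z$. Ties are decided by the smallest of independent uniform variables $U_{z,w}$. The forest $\mathcal G$ has the open sites as vertices and an edge from each open $z$ to $h(z)$. The *stream* from $z$ is the sequence $z,h(z),h^2(z),\dots$, and $T(z)$ is the tree containing $h(z)$. Thus $T(z)=T(w)$ exactly when the two streams merge. We measure distance by
$$\langle zw\rangle=1+|x-x'|+|t-t'|^{1/2},\qquad z=(x,t),\ w=(x',t').$$

Distinct trees $T_1,\dots,T_k$ *meet* if there are vertices $w_i\in T_i$ such that $\{w_1,\dots,w_k\}$ is connected in the nearest-neighbor lattice. Let $\mathcal T$ be the graph whose vertices are the trees of $\mathcal G$, two of them being adjacent when they meet.

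THEOREM 2.1. *For every $d\ge2$, the diameter of $\mathcal T$ is $\lfloor d/4\rfloor$ almost surely. Moreover, there are $c,C>0$ such that, for all integers $0\le\ell<\lfloor d/4\rfloor$ and all sites $z,w$,*
$$c\langle zw\rangle^{4\ell+3-d}\le\mathbb P\{\operatorname{dist}_{\mathcal T}(T(z),T(w))\le\ell\}\le C\langle zw\rangle^{4\ell+3-d}.\tag{1}$$

For $d=2,3$ the assertion is that $\mathcal G$ is almost surely connected. We quote this from Theorem 2.1 of Gangopadhyay, Roy and Sarkar (2004). From now on $d\ge4$, and
$$a=d-3,\qquad D=d-1=a+2,\qquad Q=d+1=a+4.$$

A *pattern* $H=(B,I,E)$ consists of a finite nonempty set $B$ of boundary vertices, a disjoint finite set $I$ of interior vertices, and a set $E$ of edges. An edge is a subset of $V=B\cup I$ with at least two elements, and every interior vertex lies in some edge. The pattern is *present* at trees $(T_v)_{v\in B}$ if there are trees $(T_v)_{v\in I}$ such that all the $T_v$, $v\in V$, are distinct and, for each $e\in E$, the trees $(T_v)_{v\in e}$ meet. It is *ubiquitous* if it is present at every choice of distinct trees $(T_v)_{v\in B}$.

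For $F\subseteq E$, let $V(F)$, $B(F)$ and $I(F)$ be the sets of vertices, boundary vertices and interior vertices covered by $F$. For a family $\mathcal A$ of disjoint nonempty subsets of $E$, called *blocks*, put
$$\eta(\mathcal A)=\sum_{f\in\mathcal A}\big(a|V(f)|-Q\big)-a\,|I(\cup\mathcal A)|.$$
Let $\hat\eta(F)$ be the minimum of $\eta$ over the partitions of $F$, with $\hat\eta(\varnothing)=0$, and let
$$\theta(H)=\max_{F\subseteq E}\hat\eta(F).$$
This is a nonnegative integer that depends only on $H$ and $d$.

THEOREM 2.2. *Let $d\ge4$, let $H$ be a pattern and let $\theta=\theta(H)$.*

(a) *If $\theta=0$, then $H$ is almost surely ubiquitous. If $\theta>0$, then almost surely it is not.*

(b) *For each $\lambda\ge1$ there is $C$ such that, if $R\ge C$ and $R\le\langle z_uz_v\rangle\le\lambda R$ for all distinct $u,v\in B$, then*
$$R^{-\theta}(\log R)^{-C}\le\mathbb P\{H\text{ is present at }(T(z_v))_{v\in B}\}\le R^{-\theta}(\log R)^C.$$

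We do not determine the power of the logarithm in (b), except in the case of paths, which gives (1).

COROLLARY 2.1. *For every $k\ge4$ there is a pattern with five boundary vertices that is almost surely ubiquitous for $4\le d\le k$ and almost surely not ubiquitous for $d>k$. If $k\ge8$, it may be taken to be an ordinary tree. In particular, for $d\ge8$ the abstract graph $\mathcal T$ almost surely determines $d$.*

For a finite list $K$ of sites, with repetitions allowed, the *spread* $\langle K\rangle$ is the minimum, over all trees on the entries of $K$, of the product of $\langle zw\rangle$ over the edges of the tree. Lists with at most one entry have spread $1$. Let $\mathcal C(K_1,\dots,K_m)$ be the event that two entries $z,w$ of these lists satisfy $T(z)=T(w)$ if and only if they belong to the same list.

PROPOSITION 2.1. *Let $d\ge4$. For each $N$ there is $C$ such that, for all lists with $N$ entries in total,*
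$$\mathbb P(\mathcal C(K_1,\dots,K_m))\le C\prod_{j=1}^m\langle K_j\rangle^{-a}.$$

Throughout, the positive constants $c,C$ may depend on $d$, $p$, the number of sites involved and the pattern.

## 3. Proof of Proposition 2.1.

3.1. *One stream.* The distance $\langle\cdot\,\cdot\rangle$ satisfies the triangle inequality. A ball of radius $r\ge1$ contains at most $Cr^Q$ sites, and at most $Cr^D$ on any one level.

Since the levels are independent, a stream is a random walk $S_n$ on $\mathbb Z^D$. Its step law $\mu$ is symmetric, everywhere positive and has exponential tails. For any such walk, the local limit theorem [Lawler and Limic (2010), Chapter 2] gives $\mathbb P(S_n=x)\le Cn^{-D/2}$ for all $x$, and $\mathbb P(S_n=x)\ge cn^{-D/2}$ for $|x|\le\sqrt n$.

Let $g(z,w)$ be the probability that the stream from $z$ visits $w$. Then
$$g(z,w)\le C\langle zw\rangle^{-D},\qquad\sum_w\langle zw\rangle^{-D}\langle z'w\rangle^{-D}\le C\langle zz'\rangle^{-a}.\tag{2}$$
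For the first bound, it remains to consider $S_n=x$ with $|x|\ge\sqrt n$. One half of the walk must move by at least $|x|/2$, which has probability at most $C(\sqrt n/|x|)^D$, and the other half must then take a prescribed value. For the second bound, assume by symmetry that $\langle zw\rangle\le\langle z'w\rangle$. Summing over dyadic shells about $z$ gives $C\sum_j2^{2j}\max(2^j,\langle zz'\rangle)^{-D}$, as required.

Write $(K,z)$ for the list $K$ with $z$ appended, and $\langle zK\rangle=\min_{u\in K}\langle zu\rangle$, which is infinite for empty $K$. For nonempty $K$,
$$c\langle K\rangle\langle zK\rangle\le\langle K,z\rangle\le\langle K\rangle\langle zK\rangle.\tag{3}$$
This is Lemma 2.6 of Benjamini, Kesten, Peres and Schramm (2004). The upper bound is clear. For the lower bound, delete $z$ from an optimal tree and reattach its neighbors to the nearest of them; this at most doubles the lengths concerned. Put $\Phi(K)=\langle K\rangle^{-a}$.

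LEMMA 3.1. *Let $K,K'$ be lists, possibly empty, let $z,z'$ be sites and let $y\in\mathbb Z^D$.*

(a) *For every $t$, $\sum_{w\text{ of level }t}g(z,w)\Phi(K,w)\le C\Phi(K,z)$.*

(b) $\sum_wg(z,w)g(z',w+y)\Phi(K,w)\le C(1+|y|)^C\Phi(K,z,z')$.

(c) *If $\langle zz'\rangle$, $\langle zK\rangle$ and $\langle z'K'\rangle$ are at least $L$, then*
$$\sum_wg(z,w)g(z',w+y)\Phi(K,w)\Phi(K',w+y)\le C(1+|y|)^CL^{-1/2}\Phi(K,z)\Phi(K',z').$$

PROOF. We have $g(z',w+y)=g(z'-y,w)$, and moving a site by $y$ changes its distances by a factor of at most $1+|y|$. So we may take $y=0$.

For $u\in K$ and $r=\langle zu\rangle$, let $\psi_u(w)=r^{-2}\langle wu\rangle^{-a}\mathbf 1\{\langle wu\rangle\le r\}$. Either $\langle wu\rangle\ge r/2$, or $\langle zw\rangle\ge r/2$ and $g(z,w)\le Cr^{-D}$. In both cases $g(z,w)\langle wu\rangle^{-a}\le Cr^{-a}(g(z,w)+\psi_u(w))$. By (3),
$$g(z,w)\Phi(K,w)\le C\Phi(K,z)\Big(g(z,w)+\sum_{u\in K}\psi_u(w)\Big).\tag{4}$$
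This also holds when $K$ is empty.

The sum of $\psi_u$ over one level is at most $C$, which gives (a). Since $\psi_u(w)\le\langle wu\rangle^{-D}$, (2) and (4) bound the sum in (b) by $C\Phi(K,z)\sum_{u\in(K,z)}\langle z'u\rangle^{-a}$, and (3) gives (b).

For (c), apply (4) to both $(z,K)$ and $(z',K')$ and expand the product. The term $\sum_wg(z,w)g(z',w)$ is at most $CL^{-1/2}$ by (2). So is every other term, by the Cauchy–Schwarz inequality, because $\sum_wg(z,w)^2\le C$ and
$$\sum_w\psi_u(w)^2\le r^{-4}\sum_{\langle wu\rangle\le r}\langle wu\rangle^{-a-1}\le C/r.\qquad\square$$

3.2. *Coupling with independent walks.* We extend to several streams the coupling in Section 3.3 of Gangopadhyay, Roy and Sarkar (2004). Number the streams. At each step, give each stream a private independent copy of the next level and of its tie-breaking variables, centered at its current position.

In numerical order, each stream *inspects* the next level shell by shell, until it has completed a shell containing an open site. A site inspected by an earlier stream keeps its state. Any other site takes its state from the private copy. When streams merge, only the one with the smallest number continues. Each newly inspected site receives a fresh Bernoulli variable, so the streams have the correct joint law. The first $k$ streams depend only on their own private copies.

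The private copy alone determines a *free step*, whose length for stream $i$ we call $\rho_i$. The sums of the free steps are independent random walks, the *free walks*. Two streams, or two free walks, at positions $x_i,x_l$ on one level *clash* if $\rho_i+\rho_l\ge|x_i-x_l|$. At a step without a clash, all streams take their free steps.

Given the past, a clash at separation $y$ has probability at most $Ce^{-c|y|}$. By Lemma 3.1(b) with $K$ empty, for $M\ge0$,
$$\mathbb P\{\text{the free walks from }z,z'\text{ ever clash at a separation }|y|\ge M\}\le Ce^{-cM}\langle zz'\rangle^{-a}.\tag{5}$$
Also, two streams at separation $y$ merge at the next step with probability at least $\mu(y)$. Indeed, if the first steps to the site directly below the second, then that site is open and the second steps there too.

LEMMA 3.2. *Let $z,z'$ be on one level, and let $Z_n\in\mathbb Z^D$ be the difference of their streams after $n$ steps.*

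(a) *For $L\ge1$, $\mathbb E\,\#\{n\ge0:0<|Z_n|\le L\}\le CL^D$.*

(b) *With probability at least $c\langle zz'\rangle^{-a}$, the streams merge at a site $w$ with $\langle zw\rangle\le C\langle zz'\rangle$.*

PROOF. (a) It suffices to show that the Markov chain $Z$, started at any $y\ne0$, has probability at least $c$ of never returning to $y$. For large $|y|$, this follows from (5) with $M=0$ and the transience of the difference of the free walks. For the finitely many other $y$, the streams merge at once with probability at least $\mu(y)>0$.

(b) Put $r=\langle zz'\rangle$. The expected number of sites common to the two free walks is at least $c\sum_{n\ge r^2}n^{-D/2}\ge cr^{-a}$. Given that there is one, the expected number is at most $C$. Hence they intersect with probability at least $c_0r^{-a}$ for some $c_0>0$.

Choose $M$ so that the right side of (5) is at most $c_0r^{-a}/4$. For $\lambda\ge2$, the probability that the free walks are ever at a separation $|y|\le M$ while the first is at distance more than $\lambda r$ from $z$ is at most
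$$C(M)\sum_{\langle zw\rangle>\lambda r}\langle zw\rangle^{-2D}\le C'(M)(\lambda r)^{-a}.$$
This is at most $c_0r^{-a}/4$ for large $\lambda$. So, with probability at least $c_0r^{-a}/2$, the streams themselves reach a separation $|y|\le M$ within distance $\lambda r$ of $z$. They then merge in one step with probability at least $\min_{|y|\le M}\mu(y)$. $\square$

3.3. *The recursion.* Regard the lists as one collection $\kappa$ of $N$ labelled sites, called a *state*. Put
$$q(\kappa)=\mathbb P(\mathcal C(K_1,\dots,K_m)),\qquad W(\kappa)=\prod_j\Phi(K_j).$$
Entries on the earliest level are *active* and the others are *pending*. Let $b$ be the number of pending entries. We prove $q\le CW$ by induction on $N+b$. If no label is repeated, then $W=1$ and there is nothing to prove, so we only need to bound $q$ at states with a repeated label. Deleting an entry lowers $N+b$ and does not decrease $q$.

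Let $\beta\le\infty$ be the number of steps from the active level to the first pending level. For finite $s\le\beta$, let $\kappa_s$ be the state obtained by moving the active entries $s$ steps along their streams. Let $\kappa_s^\circ$ be the state obtained by moving them along their free walks instead. The induction hypothesis applies to $\kappa_\beta$, which has fewer pending entries.

Let $q_n(\kappa)$ be the probability that $\mathcal C$ occurs and that, within $n$ steps, all streams have started and all streams with the same label have merged. Then $q_n\uparrow q$. Put $A_n=\sup q_n/W$, the supremum being over states with the given $N$ and $b$. We have $A_0\le1$. It suffices to prove
$$A_n\le C+\tfrac12A_{n-1}\tag{6}$$
with $C$ independent of $n$. By the Markov property, $q_n(\kappa)\le\mathbb Eq_{n-1}(\kappa_\tau)$ for every finite stopping time $\tau$ with $1\le\tau\le\beta$.

*Step 1: sparse states.* For $L\ge2$, call a state *$L$-sparse* if any two active entries, and any two entries with the same label, are at distance at least $L$. We claim that such a state satisfies
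$$q_n(\kappa)\le C_1\big(1+L^{-1/2}A_{n-1}\big)W(\kappa),\tag{7}$$
with $C_1$ independent of $L$ and $n$.

Stop after $\beta$ steps or just after the first step with a clash, whichever comes first. If we never stop, no streams merge and $\mathcal C$ fails. If we stop at $\beta$ without a clash, then $\kappa_\beta=\kappa_\beta^\circ$. This case contributes at most $C\,\mathbb EW(\kappa^\circ_\beta)\le CW(\kappa)$, by the induction hypothesis and Lemma 3.1(a) applied to each free walk in turn.

Otherwise, for some $s<\beta$, we have $\kappa_s=\kappa_s^\circ$ and some streams $i,l$ clash in the step from $s$ to $s+1$. Let $y$ be their separation at time $s$, and let $\Gamma$ be the greatest length of a step taken by a stream at that time. This step changes all distances by a factor of at most $2\Gamma+5$. Given the past, each step has law $\mu$. So for any fixed $k$, the Cauchy–Schwarz inequality gives
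$$\mathbb E\big[(2\Gamma+5)^k\,\mathbf 1\{i,l\text{ clash}\}\mid\text{past}\big]\le Ce^{-c|y|}.\tag{8}$$

Suppose first that $i$ and $l$ have different labels, and that their lists in $\kappa$ are $(K,z_i)$ and $(K',z_l)$. We have $q_{n-1}(\kappa_{s+1})\le(A_{n-1}+C)W(\kappa_{s+1})$, where the constant covers the case $s+1=\beta$. Use (8) to pass from $W(\kappa_{s+1})$ to $W(\kappa_s^\circ)$, and drop the condition that there was no earlier clash. Average over the free walks other than $i,l$; by Lemma 3.1(a), this returns them to their starting sites at the cost of a constant. After summing over $s$, the contribution of the pair is at most
$$C(A_{n-1}+1)\,W'\sum_ye^{-c|y|}\sum_wg(z_i,w)g(z_l,w+y)\Phi(K,w)\Phi(K',w+y),$$
where $W'$ is the product of $\Phi$ over the other lists of $\kappa$. By Lemma 3.1(c), this is at most $C(A_{n-1}+1)L^{-1/2}W(\kappa)$.

Suppose next that $i$ and $l$ belong to one list $(K,z_i,z_l)$. Delete entry $l$ from $\kappa_{s+1}$ and apply the induction hypothesis. The same operations bound the contribution by
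$$CW'\sum_ye^{-c|y|}\sum_wg(z_i,w)g(z_l,w+y)\Phi(K,w),$$
which is at most $CW(\kappa)$ by Lemma 3.1(b). This proves (7).

*Step 2: general states.* We shall choose $L$, then an integer $n_0$, then $M\ge2L$. Let $\Gamma'$ be the largest distance from its starting site reached by an active stream in $n_0$ steps. All moments of $\Gamma'$ are bounded in terms of $n_0$, and
$$W(\kappa_s)\le(1+2\Gamma')^{aN}W(\kappa)\qquad\text{for }s\le\min(n_0,\beta).\tag{9}$$

If two entries with the same label are within distance $M$, delete one of them. The induction hypothesis and (3) give $q(\kappa)\le CM^aW(\kappa)$. If $\beta\le n_0$, the induction hypothesis and (9) give $q(\kappa)\le C(n_0)W(\kappa)$.

Assume that neither case holds. By Lemma 3.2(a), there is a deterministic $s\in\{1,\dots,n_0\}$, depending on $\kappa$, with the following property: with probability at least $1-CL^D/n_0$, no two active entries of $\kappa_s$ occupy distinct sites at distance less than $L$.

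On the event $\Gamma'\le M/4$, distances between entries with the same label are at least half their initial values. They therefore exceed $L$, and $W(\kappa_s)\le2^{aN}W(\kappa)$. If both of these events occur, then either $\kappa_s$ is $L$-sparse, or two entries with different labels coincide and $q(\kappa_s)=0$.

When $\kappa_s$ is sparse we use $q_{n-1}\le q_n$ and (7). When one of the two events fails we use $q_{n-1}\le A_{n-1}W$. This gives
$$\frac{q_n(\kappa)}{W(\kappa)}\le2^{aN}C_1+A_{n-1}\Big(\frac{2^{aN}C_1}{L^{1/2}}+\frac{CL^D}{n_0}+\mathbb E\big[(1+2\Gamma')^{aN};\,\Gamma'>M/4\big]\Big).$$
Choose $L$, $n_0$ and $M$, in this order, so that each of the three terms in parentheses is at most $1/6$. These choices do not depend on $\kappa$ or $n$. This proves (6), and with it the proposition. $\square$

## 4. A lower bound for merging.

LEMMA 4.1. *Let $K_1,\dots,K_m$ be nonempty lists with $N$ entries in total, all on one level and at mutual distances at most $R$.*

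(a) *With probability at least $cR^{-a(N-m)}$, the map $T$ is constant on each list.*

(b) *If the mutual distances are also at least $\delta R$, and $R\ge R_0(\delta)$, then $\mathbb P(\mathcal C(K_1,\dots,K_m))\ge cR^{-a(N-m)}$.*

PROOF. (a) We use induction on $N-m$, the case $N=m$ being trivial. By increasing $R$, we may assume that it is large. Give the numbers $1$ and $2$ to two entries of one list. By Lemma 3.2(b), with probability at least $cR^{-a}$ their streams merge within distance $CR$ of their starting sites, and so within $n=\lceil C^2R^2\rceil$ steps. This event is independent of the free walks $3,\dots,N$. With probability at least $1/2$, those walks all stay within distance $C'R$ of their starting sites for $n$ steps.

We now compare the streams with their free walks. Put $k=\lceil\log^2R\rceil$. The probability that some actual or free step up to time $n$ is longer than $k$ is at most $CR^2e^{-ck}$. By Lemma 3.2(a), from any starting position a pair of streams spends more than $C''k^D$ steps at a separation $0<|y|\le2k$ with probability at most $1/2$. Applying the Markov property $k$ times, it spends more than $Ck^{D+1}$ steps there with probability at most $2^{-k}$.

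Outside these events, whose total probability is $o(R^{-a})$, clashes occur at no more than $Ck^{D+1}$ of the first $n$ steps. Every continuing stream then stays within $Ck^{D+2}\le R$ of its free walk. Hence, with probability at least $cR^{-a}$, streams $1$ and $2$ merge at a time when all the streams are within distance $CR$ of one another. Delete entry $2$, and apply the strong Markov property and the induction hypothesis.

(b) If the event in (a) occurs and $\mathcal C$ does not, then the entries are divided among at most $m-1$ trees. By Proposition 2.1, this has probability at most $C(\delta R)^{-a(N-m+1)}$. $\square$

## 5. Proof of Theorem 2.2.

5.1. *The upper bound.* Assume $\theta>0$. Then $|B|\ge2$, since $\eta(\{F\})=a|B(F)|-Q$. Choose $F\subseteq E$ minimal under inclusion with $\hat\eta(F)=\theta$. Every proper subset of $F$ then has $\hat\eta\le\theta-1$.

Let the sites $z_v$ be as in (b); constants may now depend on $\lambda$. Given sites $\xi=(\xi_e)_{e\in F}$ and $v\in B\cup I(F)$, let $K_v$ consist of the $\xi_e$ with $v\in e$, together with $z_v$ if $v\in B$. The sites at which trees meet are within bounded distance of each other. Summing Proposition 2.1 over their positions gives
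$$\mathbb P\{H\text{ is present at }(T(z_v))_{v\in B}\}\le C\sum_\xi\prod_v\langle K_v\rangle^{-a}.\tag{10}$$

The sites $z_v$ and $\xi_e$ are indexed by $B\cup F$. For $j\ge1$, join two indices when their sites are at distance less than $2^j$, and let $\Pi_j$ be the partition into connected classes. For any partition $\Pi$ of $B\cup F$, let $n_v(\Pi)$ be the number of classes containing an index of $K_v$, and let $m(\Pi)$ be the number of classes disjoint from $B$. Put
$$\gamma(\Pi)=a\sum_v(n_v(\Pi)-1)-Q\,m(\Pi).$$

Any tree on $K_v$ has at least $n_v(\Pi_j)-1$ edges of length at least $2^j$. Hence $\langle K_v\rangle\ge\prod_j2^{n_v(\Pi_j)-1}$.

To count the $\xi$ that give a fixed sequence $(\Pi_j)$, order the indices with $B$ first. Let $j_e$ be the least $j$ for which $e$ is not the first index of its class. Then $\xi_e$ is within distance $C2^{j_e}$ of an earlier site, and $\sum_e(j_e-1)=\sum_jm(\Pi_j)$. So there are at most $C\prod_j2^{Qm(\Pi_j)}$ choices of $\xi$, and (10) is at most
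$$C\sum_{(\Pi_j)}2^{-\sum_j\gamma(\Pi_j)}.\tag{11}$$
We need two estimates of $\gamma$.

*Case 1: the elements of $B$ lie in different classes.* Let $\mathcal A$ be the induced partition of $F$, and let $b$ be the number of classes that intersect both $B$ and $F$. Then $m(\Pi)=|\mathcal A|-b$ and $\sum_v(n_v-1)\ge\sum_{f\in\mathcal A}|V(f)|-|I(F)|-b$. Therefore
$$\gamma(\Pi)\ge\eta(\mathcal A)+4b\ge\theta.\tag{12}$$

*Case 2: one class is $B\cup F_0$, with $F_0\ne F$.* The other classes form a partition $\mathcal A$ of $F\setminus F_0$, and
$$\gamma(\Pi)=\sum_{f\in\mathcal A}(a|V(f)|-Q)-a|I(F)\setminus I(F_0)|.$$
Combining $\mathcal A$ with an optimal partition of $F_0$ shows that $\theta\le\hat\eta(F_0)+\gamma(\Pi)$. Thus $\gamma(\Pi)\ge1$.

Let $J$ be the first $j$ for which $\Pi_j$ has one class; from then on $\gamma=0$. We have $J\ge\log_2R-C$. Case 1 applies for $j\le\log_2R-C$, and Case 2 applies for $\log_2R+C\le j<J$. Since $\gamma$ is bounded,
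$$\sum_j\gamma(\Pi_j)\ge\theta\log_2R+(J-\log_2R)-C.\tag{13}$$
The partitions coarsen as $j$ grows, so there are at most $CJ^C$ sequences with a given $J$. Hence (11) is at most $CR^{-\theta}(\log R)^C$, which gives the upper bound in (b).

By Proposition 2.1, the trees $T(z_v)$ are distinct with probability at least $1-CR^{-a}$. Letting $R\to\infty$ shows that $H$ is almost surely not ubiquitous.

5.2. *The lower bound.* Fix any partition $\mathcal P$ of $E$ and a large integer $M$. We realize all the meetings of a block $f\in\mathcal P$ near one site $\xi$. Number the vertices of $V(f)$, and call $\xi+jM\mathbf e_1$ the *port* of the $j$th vertex. Here $\mathbf e_1,\mathbf e_2$ are coordinate vectors of $\mathbb Z^D$.

*A local event.* Put a token for the $j$th vertex at $jM\mathbf e_1$. For each $e\in f$ in turn, move the tokens of $e$ one at a time, by unit steps and by way of the line $\mathbf e_2+\mathbb Z\mathbf e_1$, to the positions $2\mathbf e_2+i\mathbf e_1$, $1\le i\le|e|$. Then undo these moves. No two tokens ever share a position.

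Place the successive configurations on consecutive levels, translated so that the last is the set of ports. Take a box on these levels that contains all token positions and their horizontal neighbors. Let $\mathcal L_f(\xi)$ be the event that the open sites of this box are exactly the token positions, and that any tie at a moving token is decided in favor of its intended move.

This event has a positive probability that does not depend on $\xi$. On it, $h$ carries each token to its next position. Therefore, for each $e\in f$, the trees of the ports of $e$ meet, provided that they are distinct.

*The first moment.* Let $(z_v)_{v\in B}$ be at mutual distances at least $M$. Let $R$ be an integer, large in terms of $M$, with $\langle0z_v\rangle\le R$ for all $v$. To the $i$th block $f$ assign the region
$$\Lambda_f=\{(x,t):x\in10iR\,\mathbf e_1+[0,R]^D,\ 4R^2\le t\le5R^2\}.$$
For $\xi=(\xi_f)\in\prod_f\Lambda_f$, let $K_v(\xi)$ consist of the ports of $v$ at the sites $\xi_f$, together with $z_v$ if $v\in B$. These lists have $N=|B|+\sum_f|V(f)|$ entries. Define
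$$\mathcal E(\xi)=\mathcal C\big((K_v(\xi))_{v\in V}\big)\cap\bigcap_f\mathcal L_f(\xi_f),\qquad X_R=\sum_\xi\mathbf 1_{\mathcal E(\xi)}.$$
If $X_R>0$, then $H$ is present at $(T(z_v))_{v\in B}$.

Let $\mathcal D$ be the event that the $N$ streams inspect no site of the boxes and reach level $6R^2$ at mutual distances in $[\delta R,R/\delta]$. We claim that $\mathbb P(\mathcal D)\ge1/4$. By (5), we can fix $M$ so that the free walks clash with probability at most $1/4$. Each free walk makes between $R^2$ and $7R^2$ steps, so for small $\delta$ the free walks violate the distance condition with probability at most $1/4$. A stream from a port never inspects the box of that port. Any other stream starts at distance at least $R/2$ from the box, and inspects it with probability $o(1)$ by (2) and the tail of $\mu$. This proves the claim for large $R$.

The event $\mathcal D$ depends neither on the states of sites $w$ in the boxes nor on the variables $U_{z,w}$ for such $w$. It is therefore independent of the events $\mathcal L_f(\xi_f)$, whose boxes are disjoint. Lemma 4.1(b), applied at level $6R^2$, gives
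$$\mathbb P(\mathcal E(\xi))\ge cR^{-a(N-|V|)},\qquad\mathbb EX_R\ge cR^{-\eta(\mathcal P)}.\tag{14}$$

*The second moment.* Suppose that $\mathcal E(\xi)$ and $\mathcal E(\zeta)$ both occur. Let $Y$ be the set of $v$ for which the tree of $K_v(\xi)$ is also the tree of some $K_u(\zeta)$. Then $B\subseteq Y\subseteq V$, and $v\mapsto u$ is an injection on $Y$ that fixes $B$ pointwise. Unite the matched lists, counting each $z_v$ once. We obtain $2|V|-|Y|$ lists, with $2N-|B|$ entries in total, for which $\mathcal C$ occurs.

Build these lists one entry at a time, putting the ports at $\zeta$ last. By (3), the product of their spreads is bounded below by a product of $2(N-|V|)+|Y\cap I|$ factors. Each factor is at least $cR$, except when a port at $\zeta_f$ joins a list containing a port at $\xi_f$. That factor is at least $c\langle\xi_f\zeta_f\rangle$, and for each $f$ there are at most $k_f=|V(f)\cap Y|$ such factors. Since $\langle\xi_f\zeta_f\rangle\le CR$, Proposition 2.1 gives
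$$\mathbb P(\mathcal E(\xi)\cap\mathcal E(\zeta))\le CR^{-2a(N-|V|)}\sum_YR^{-a|Y\cap I|}\prod_f\Big(\frac R{\langle\xi_f\zeta_f\rangle}\Big)^{ak_f}.$$
The average of the factor for $f$ over $\Lambda_f^2$ is at most $C$ if $ak_f<Q$, at most $C\log R$ if $ak_f=Q$, and at most $CR^{ak_f-Q}$ if $ak_f>Q$. By (14) and the Cauchy–Schwarz inequality,
$$\frac1{\mathbb P(X_R>0)}\le\frac{\mathbb EX_R^2}{(\mathbb EX_R)^2}\le C\sum_YR^{\chi(Y)}(\log R)^{\nu(Y)},\tag{15}$$
where
$$\chi(Y)=\sum_f(ak_f-Q)_+-a|Y\cap I|,\qquad\nu(Y)=\#\{f:ak_f=Q\}.$$
For any $\mathcal A\subseteq\mathcal P$ we have $\sum_{f\in\mathcal A}(|V(f)|-k_f)\ge|I(\cup\mathcal A)\setminus Y|$. It follows that
$$\chi(Y)\le\eta(\mathcal A)\quad\text{whenever}\quad\{f:ak_f>Q\}\subseteq\mathcal A\subseteq\{f:ak_f\ge Q\}.\tag{16}$$

Now let $\mathcal P$ attain $\hat\eta(E)$. Each subfamily is then an optimal partition of its union, since otherwise $\mathcal P$ could be improved. Thus
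$$\eta(\mathcal A)=\hat\eta(\cup\mathcal A)\le\theta\qquad\text{for all }\mathcal A\subseteq\mathcal P.\tag{17}$$
After a translation, and with $\lceil\lambda R\rceil$ in place of $R$, (15)–(17) give the lower bound in (b).

5.3. *Ubiquity when $\theta=0$.* By (17), it suffices to prove the following statement: if $E$ has a partition $\mathcal P$ with $\eta(\mathcal A)\le0$ for all $\mathcal A\subseteq\mathcal P$, then $H$ is almost surely ubiquitous. We use induction on $|\mathcal P|$, the empty case being trivial.

Suppose first that $\eta(\mathcal A)=0$ for some nonempty proper subfamily $\mathcal A$, with union $F$. Consider the patterns
$$H_1=(B,\ I(F),\ F),\qquad H_2=(B\cup I(F),\ I\setminus I(F),\ E\setminus F).$$
The induction hypothesis applies to $H_1$ with the partition $\mathcal A$. It also applies to $H_2$ with $\mathcal P\setminus\mathcal A$, because a subfamily $\mathcal A'$ has weight $\eta(\mathcal A\cup\mathcal A')-\eta(\mathcal A)\le0$ in $H_2$. Given distinct trees for $B$, we first find $H_1$ and then $H_2$. This produces $H$.

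We may therefore assume that $\eta(\mathcal A)<0$ for every nonempty proper subfamily. We claim that, for all sites $(z_v)_{v\in B}$ on one level at mutual distances at least $M$,
$$\mathbb P\{X_R>0\text{ for some large }R\}\ge c,\tag{18}$$
where $c$ does not depend on the sites. Here "large" means large enough for Section 5.2 and for all the boxes to lie after the level of these sites.

By (16), each $\chi(Y)$ is a nonpositive integer. So (15) proves (18), unless some $Y$ has $\chi(Y)=0$ and $ak_f=Q$ for some block $f$. In that case, (16) shows that both $\mathcal A=\{f':ak_{f'}>Q\}$ and $\mathcal A\cup\{f\}$ have weight zero. Our assumption forces $\mathcal A=\varnothing$ and $\mathcal P=\{f\}$, and then $a|B(f)|=Q$.

In this remaining case we use many scales. Let $X$ be the sum of $X_R$ over $R=2^j$, $n\le j<2n$, with $n$ large. By (14), $\mathbb EX\ge cn$. Let $\xi$ and $\zeta$ belong to the regions of scales $R\le R'$. For each $v\in B(f)$, the list consisting of $z_v$ and its two ports has spread at least $cR\langle\xi\zeta\rangle$, by (3). Proposition 2.1, applied to these lists alone, gives
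$$\mathbb P(\mathcal E(\xi)\cap\mathcal E(\zeta))\le CR^{-Q}\langle\xi\zeta\rangle^{-Q}.$$
The regions of different scales are disjoint and lie within distance $C4^n$ of the origin. So the sum over $\zeta$ and $R'$ is at most $CnR^{-Q}$. Summing over $\xi$ and $R$ gives $\mathbb EX^2\le Cn^2$, which proves (18).

Finally, fix arbitrary sites $(z_v)_{v\in B}$, and let $A$ be the event that $H$ is present at their trees. Let $\mathcal F_t$ be generated by the states of the sites $w$, and the variables $U_{z,w}$, with $w$ of level at most $t$. On the event that the $T(z_v)$ are distinct, Lemma 3.2(a) shows that their streams are almost surely at mutual distances at least $M$ on all large levels $t$.

The event in (18), for the positions of the streams on level $t$, depends only on later levels. Hence $\mathbb P(A\mid\mathcal F_t)\ge c$ for all large $t$. By Lévy's zero–one law, $A$ occurs almost surely on the event that the $T(z_v)$ are distinct. There are countably many choices of $(z_v)$, so $H$ is almost surely ubiquitous. $\square$

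## 6. Geometry of the graph $\mathcal T$.

Suppose that the vertex–edge incidence graph of $H$ is a tree. For $f\subseteq E$, let $k(f)$ be its number of connected components. Then $|V(f)|=\sum_{e\in f}(|e|-1)+k(f)$. Since each block has $k(f)\ge1$, every partition $\mathcal A$ of $F$ satisfies
$$\eta(\mathcal A)\ge a\big(|B(F)|-k(F)\big)-4|\mathcal A|,\tag{19}$$
with equality for the partition into single edges. Therefore
$$\hat\eta(F)=a\big(|B(F)|-k(F)\big)-4|F|,\tag{20}$$
which is additive over the components of $F$.

PROOF OF THEOREM 2.1. Let $H_\ell$ be the path with $\ell\ge1$ edges, with its two ends as boundary. By (20), $\hat\eta(E)=a-4\ell$, and every nonempty proper subset has $\hat\eta<0$. Thus $\theta(H_\ell)=(a-4\ell)_+$, which vanishes exactly when $\ell\ge\lfloor d/4\rfloor$. By Theorem 2.2(a), the diameter is at most $\lfloor d/4\rfloor$. The reverse inequality follows from (1) on letting $\langle zw\rangle\to\infty$.

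It remains to prove (1). Put $R=\langle zw\rangle$. For $\ell=0$, the upper bound is Proposition 2.1. For the lower bound, run the earlier stream to the level of the other site. With probability at least $1/2$ it is then within distance $CR$ of that site, and Lemma 3.2(b) applies. This also settles all $\ell$ when $R$ is bounded.

Let $1\le\ell<\lfloor d/4\rfloor$ and let $R$ be large. Then $a\ge5$, so $a$ does not divide $Q=a+4$. Hence $\nu(Y)=0$ in (15), and (15)–(17) give the lower bound.

For the upper bound, return to Section 5.1 with $H=H_\ell$, so that $F=E$. By (12) and (19), a partition in Case 1 has $\gamma\ge\theta+1$ unless all its classes are singletons. Let $J_0\le J$ be the first $j$ for which $\Pi_j$ has a class that is not a singleton. We may then add $(\log_2R-J_0)_+$ to the right side of (13). There are at most $C(1+J-J_0)^C$ sequences with given $J_0$ and $J$. So (11) is at most
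$$CR^{-\theta}\sum_{J\ge\log_2R-C}\ \sum_{J_0\le J}(1+J-J_0)^C\,2^{-(J-\log_2R)-(\log_2R-J_0)_+}\le CR^{4\ell-a}.$$
Adding the bounds for paths of length at most $\ell$ proves (1). $\square$

PROOF OF COROLLARY 2.1. Put $m=k-3$. Given $n\ge1$, place five marks on $\{1,\dots,n\}$: one at $1$, and one at $\lceil in/4\rceil$ for each $i=1,\dots,4$. An interval $\{s+1,\dots,s+j\}$ contains $\lfloor4(s+j)/n\rfloor-\lfloor4s/n\rfloor$ of the last four marks, and it contains the first only if $s=0$. So any $j$ consecutive positions carry at most $1+4j/n$ marks.

Take a chain of $n=m$ edges in which consecutive edges share one interior vertex. Add one boundary vertex to an edge for each mark at its position. By (20), a set of $j$ consecutive edges has $\hat\eta\le4j(a/m-1)$, while $\hat\eta(E)=4(a-m)$. Thus $\theta=0$ exactly when $a\le m$, that is, when $d\le k$.

If $k\ge8$, take instead a path of $n=m-4$ interior vertices, and attach a boundary leaf for each mark. A connected set of edges covering $j$ interior vertices and $b$ leaves has $\hat\eta=(a-4)(b-1)-4j$. This is negative if $b=0$, by (20). If $b\ge1$ and $a\le m$, it is at most $n(b-1)-4j\le0$. Again $\hat\eta(E)=4(a-m)$, and Theorem 2.2(a) applies.

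These trees distinguish the dimensions $d\ge8$ from one another, and the diameter distinguishes them from $d\le7$. $\square$
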